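# Approximating the Symmetric Gaussian Multiple Description Rate-Distortion Function to Within 5/8 Bit

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study $K$-description coding of a Gaussian source when the allowed mean squared error depends only on the number of descriptions received. Tian, Mohajer and Diggavi determined the minimum rate per description to within 0.92 bit. We reduce this gap to less than $5/8$ bit, for every $K$ and all distortion constraints. The gain comes from a new converse, which runs a Markov chain that repeatedly resamples the source while a random set of descriptions is held fixed. It follows that the earlier lower bound, even when fully optimized, is not tight for any $K\ge3$, and can fall short by more than 0.28 bit for large $K$. For an arbitrary source of finite variance, we also show that successive refinement followed by multi-level diversity coding attains the whole rate region to within 1.48 bits per description. The earlier guarantee grew logarithmically in $K$.

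## 1 Introduction

A multiple description (MD) code represents a source by $K$ messages, of which the decoder receives an unknown subset. The messages must overlap to be useful in small groups, and must differ to be efficient in large ones. A converse has to measure how much overlap is unavoidable.

For two descriptions of a Gaussian source, Ozarow [2] proved that the El Gamal–Cover region [3] is optimal. With more descriptions, exact results are known for special patterns of constraints: individual and central receivers [4], certain cases with two levels of receivers [5], and tree-structured constraints [6]. The symmetric problem, in which any $\alpha$ descriptions must achieve distortion $D_\alpha$, remains open.

Tian, Mohajer and Diggavi [1] solved the symmetric problem approximately. They extended Ozarow's argument to several noisy copies of the source, and showed that the multilayer scheme of Puri, Pradhan and Ramchandran (PPR) [7] is within 0.92 bit of the optimal individual description rate. For the simpler scheme of successive refinement and multi-level diversity coding (SR-MLD), their gap is 1.48 bits. Tian and Chen [8] later found schemes that improve on PPR. Song, Shao and Chen [9] gave a single-letter converse for general sources, with a minimax theorem for the Gaussian case. A recent account of the area is in [10]. To our knowledge, 0.92 bit has remained the best uniform gap.

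In this work we lower the two gaps to $0.625$ and $1.20$ bits. This cannot be done by tuning the bound of [1], whose distance from the PPR rate approaches 0.907 bit for large $K$ and well separated distortions. When Ozarow's method compares levels $\alpha$ and $\alpha+1$, it looks at $\alpha+1$ descriptions at a time. It therefore allows negative correlations among the estimation errors that cannot be sustained among all $K$ descriptions.

Our converse uses the other descriptions. We move the source block through $\alpha$ resampling steps, each of which preserves $\alpha$ descriptions. The mutual information between the two ends of the chain is controlled by the overlap among $\alpha+1$ descriptions. If the preserved sets are drawn in a suitable nested way from all $K$ descriptions, the squared displacements of the steps essentially add up at worst. The two ends are then close, and the overlap must be large.

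Several ingredients have precedents. The decomposition of the rate into levels and the enhanced distortion vector are from [1]. The measure of overlap is Han's dual total correlation [11]. Conditionally independent copies are the basic device of Zhang and Yeung [12], and the operator view of resampling is standard for the Gibbs sampler [13]. The cost of one step in Lemma 3.1 has the form of the Gaussian distribution-preserving rate-distortion function [14]. The telescoping in Section 9 is related to the union bound for successive projections [15].

Section 2 fixes notation and recalls known results. Section 3 introduces resampling in the case $K=3$, and Section 4 states the main results. Section 5 proves the new sum rate bound, Section 6 treats the rate region of general sources, and Section 7 concludes. Three technical proofs are placed in Sections 8–10.

## 2 Notation, problem formulation and review

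### 2.1 Notation and problem definition

Throughout, $K\ge3$, $\log$ has base 2, and $1\ge D_1\ge\dots\ge D_K>0$. We write $X\in\mathbb R^n$ for a block of i.i.d. samples with zero mean and unit variance. The samples are Gaussian, except in Sections 4.2 and 6.

A code consists of finite-valued functions $S_1,\dots,S_K$ of $X$. For $A\subseteq\{1,\dots,K\}$, put $S_A=(S_i,i\in A)$ and $V_A=\mathbb E[X|S_A]$. For random vectors in $\mathbb R^n$, let
$$\langle f,g\rangle=\tfrac1n\mathbb E[f^{\mathsf T}g],\qquad \|f\|^2=\langle f,f\rangle .$$
A rate vector belongs to $\mathcal R(\boldsymbol D)$ if, for every $\epsilon>0$, some code has rates at most $R_i+\epsilon$ and satisfies $\|X-V_A\|^2\le D_{|A|}+\epsilon$ for all nonempty $A$. The symmetric individual-description rate-distortion (SID-RD) function $R(\boldsymbol D)$ is the least $R$ with $(R,\dots,R)\in\mathcal R(\boldsymbol D)$.

Indices and index sets will often be random, and independent of the source. Inner products then include the average over them, and information quantities are conditioned on them. For a uniformly random set $A$ of size $\alpha$, define
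$$H_\alpha=H(S_A),\qquad h_\alpha=\frac{H_\alpha}{n\alpha},\qquad \delta_\alpha=\|X-V_A\|^2 .$$
The average description rate is at least $h_1$. Han's inequality [11] states that $h_\alpha$ is nonincreasing in $\alpha$, and it remains true under conditioning. We also use the Gaussian rate-distortion bound: for $G\sim\mathcal N(0,I_n)$ and any function $\phi$,
$$I(G;U)\ge-\frac n2\log\|G-\phi(U)\|^2. \tag{1}$$

### 2.2 A brief review of the known bounds

Let
$$C_\alpha(q)=\frac1{2\alpha}\log(1+\alpha q),\qquad q_\alpha=\frac{1-D_\alpha}{\alpha D_\alpha},\qquad q^*_\alpha=\max_{\beta\le\alpha}q_\beta,\qquad w_\alpha=\frac1{2\alpha(\alpha+1)} .$$
The enhanced distortion vector of [1] is $D^*_\alpha=1/(1+\alpha q_\alpha^*)$. With $q_0^*=0$ and $D_0^*=1$, the PPR and SR-MLD rates are
$$\tilde R(\boldsymbol D^*)=\sum_{\alpha=1}^K\big[C_\alpha(q^*_\alpha)-C_\alpha(q^*_{\alpha-1})\big],\qquad \hat R(\boldsymbol D^*)=\sum_{\alpha=1}^K\frac1{2\alpha}\log\frac{D^*_{\alpha-1}}{D^*_\alpha}. \tag{2}$$
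The lower bound of [1] is
$$\underline R(\boldsymbol D)=\sup_{d_1\ge\dots\ge d_{K-1}>0}\ \sum_{\alpha=1}^K\frac1{2\alpha}\log\frac{(1+d_\alpha)(D_\alpha+d_{\alpha-1})}{(1+d_{\alpha-1})(D_\alpha+d_\alpha)}, \tag{3}$$
where $d_0=\infty$ and $d_K=0$.

**Theorem 2.1 ([1], Theorem 4.1)** *We have $\hat R(\boldsymbol D^*)\ge\tilde R(\boldsymbol D^*)\ge R(\boldsymbol D)\ge\underline R(\boldsymbol D)$, and*
$$\tilde R(\boldsymbol D^*)-\underline R(\boldsymbol D)\le\tilde L(K)\triangleq\sum_{\alpha=1}^{K-1}w_\alpha\log(\alpha+1)\le0.92 .$$

We shall compare a given code with the PPR scheme one pair of levels at a time. For $a<b$, define $q$ by $\delta_a=1/(1+aq)$, and let
$$\Delta(a,b)=C_a(q)-C_b(q)-(h_a-h_b).$$
In this notation Ozarow's argument, as used in [1, 5], reads as follows.

**Lemma 2.1** *For $1\le a<b\le K$,*
$$\Delta(a,b)\le\frac12\Big(\frac1a-\frac1b\Big)\log\frac{1+bq}{1+(b-a)q}\le\frac12\Big(\frac1a-\frac1b\Big)\log\frac b{b-a}.$$

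**Proof** Let $Y=\sqrt s\,X+N$, with $N$ an independent standard Gaussian vector. For any source and any fixed or random set $A$, the maximum entropy bound gives
$$I(X;Y)-\frac n2\log\big(1+s\|X-V_A\|^2\big)\le I(S_A;Y)\le I(X;Y). \tag{4}$$
Let $A$ and $B$ be uniformly random sets of sizes $a$ and $b$. By Han's inequality conditioned on $Y$,
$$h_a-h_b\ge\frac{I(S_A;Y)}{na}-\frac{I(S_B;Y)}{nb}\ge\frac12\Big(\frac1a-\frac1b\Big)\log(1+s)-\frac1{2a}\log(1+s\delta_a).$$
Take $s=(b-a)q$, so that $1+s\delta_a=(1+bq)/(1+aq)$. ∎

For adjacent levels, write $\delta=\delta_\alpha$ and $\rho=1-\delta$. The definition becomes
$$\frac{\Delta(\alpha,\alpha+1)}{w_\alpha}=-\log\Big[\delta\Big(1+\frac\rho\alpha\Big)^\alpha\Big]-\frac2n\big[(\alpha+1)H_\alpha-\alpha H_{\alpha+1}\big]. \tag{5}$$
The last bracket is the dual total correlation of $\alpha+1$ descriptions. It is nonnegative by Han's inequality, and $\delta(1+\rho/\alpha)^\alpha\ge1-\rho^2$. Hence
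$$\Delta(\alpha,\alpha+1)\le w_\alpha\log\tfrac{16}{15}\qquad\text{if }\rho\le\tfrac14 . \tag{6}$$

### 2.3 Review of the $\alpha$-resolution results

This subsection is needed only for general sources. Given $\boldsymbol\lambda\in\mathbb R_+^K$, let $f_\alpha(\boldsymbol\lambda)$ be the maximum of $\sum_{|A|=\alpha}c_\alpha(A)$ over nonnegative weights with $\sum_{A\ni i}c_\alpha(A)\le\lambda_i$ for every $i$. Yeung and Zhang [16, Theorems 2 and 3] proved the following two facts.

- The multi-level diversity coding region for layer entropies $E_1,\dots,E_K$ consists of the $\boldsymbol R\ge0$ with $\boldsymbol\lambda\cdot\boldsymbol R\ge\sum_\alpha f_\alpha(\boldsymbol\lambda)E_\alpha$ for all $\boldsymbol\lambda\ge0$.
- Maximizing weights can be chosen so that $\sum_{|A|=\alpha}c_\alpha(A)H(S_A)$ is nonincreasing in $\alpha$, for every joint distribution of $S_1,\dots,S_K$.

Moreover $c_1(\{i\})=\lambda_i$ and $f_{\alpha+1}\le f_\alpha\le\frac1\alpha\sum_i\lambda_i$ [1, Lemmas 2.3 and 2.4].

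## 3 A sharper approximation for $K=3$

A single resampling step already improves Theorem 2.1 for three descriptions. The lemmas of this section hold for every $K\ge3$ and will be reused.

### 3.1 Resampling the source

Fix a level $\alpha$, and let $A$ be a uniformly random set of size $\alpha$. Write $\delta=\delta_\alpha$, and suppose that $\rho=1-\delta\ge1/4$. Let $\bar V$ be the average of $V_A$ over all sets of size $\alpha$, and put
$$z=\tfrac12\big(\bar V/\rho-X\big),\qquad W=X+z .$$
These are functions of $X$. Since $\langle X,V_A\rangle=\|V_A\|^2=\rho$, we have $\langle X,z\rangle=0$. Therefore
$$X=W-z,\qquad \bar V/\rho=W+z,\qquad \|W\|^2-\|z\|^2=1, \tag{7}$$
$$\|W-V_A\|^2=\delta-(4\rho-1)\|z\|^2\le\delta. \tag{8}$$

The next lemma, proved in Section 8, redraws $X$ without changing $S_A$. The case $r=0$ is an independent draw given $S_A$. Increasing $r$ shortens the move to first order in $r$, at an information cost of second order.

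**Lemma 3.1** *For each $r\in[0,1)$ there are Markov kernels $P_A$ with the following properties, where $X'$ is drawn from $P_A(X,\cdot)$.*

1. *For each value of $A$, $X'$ has the law of $X$, and $S_A(X')=S_A(X)$. The operator $(P_Af)(X)=\mathbb E[f(X')|X]$ on square integrable functions is self-adjoint, with $0\preceq P_A\preceq I$.*
2. *$M\triangleq\langle W,(I-P_A)W\rangle\le(1-r)\|W-V_A\|^2$.*
3. *$I(X;X'|S_A)\le-\frac n2\log(1-r^2)$.*

### 3.2 A lower bound for the first level

Define
$$\kappa=\frac K{K-1},\qquad\varphi=\frac{1+\sqrt{1+4\kappa}}2,\qquad\gamma_1=\frac{\varphi^2}2 . \tag{9}$$
Then $\varphi(\varphi-1)=\kappa$ and $1.3<\gamma_1<2$.

**Lemma 3.2** *We have $\Delta(1,2)\le\frac14\log\gamma_1$.*

**Proof** By (6) we may assume $\rho\ge1/4$. Let $i$ be a uniform index, and let $J$ be a uniformly random set of one or two other indices, of fixed size. Draw $X'$ from $P_i(X,\cdot)$. Since $S_i$ is a function of $X'$,
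$$I(X';S_J)=I(S_i;S_J)+I(X';S_J|S_i)\le I(S_i;S_J)+I(X';X|S_i).$$
By (1), for every function $\phi$ of $S_J$ and the indices,
$$I(S_i;S_J)\ge\frac n2\log\frac{1-r^2}{\|X'-\phi\|^2}. \tag{10}$$

Take $J=\{j\}$ and $\phi=V_j$. Given $i$, the average of $V_j$ over $j$ is $\kappa\bar V-(\kappa-1)V_i$. Also $P_iV_i=V_i$. Using (7),
$$\rho-\langle X',V_j\rangle=\langle(I-P_i)X,V_j\rangle=\kappa\rho\,\langle W-z,(I-P_i)(W+z)\rangle\le\kappa\rho M,$$
where we dropped the term $-\kappa\rho\langle z,(I-P_i)z\rangle\le0$. Thus
$$\|X'-V_j\|^2\le\delta+2\kappa\rho M. \tag{11}$$

Choose $r=1-1/\varphi$. Then $\kappa M\le(\varphi-1)\delta$ and $1-r^2=(2\varphi-1)/\varphi^2$. Because $2(\varphi-1)\ge1$, we have $1+2(\varphi-1)\rho\le(2\varphi-1)(1+\rho)/2$. Hence
$$I(S_i;S_j)\ge-\frac n2\log\big[\gamma_1\delta(1+\rho)\big]. \tag{12}$$
The left side is $2H_1-H_2$, so (5) gives the claim. ∎

### 3.3 Comparing the upper and lower bounds

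Let $K=3$, and consider a code with $\delta_\alpha=D_\alpha$, where $q_1\le q_2\le q_3$. By (1), $h_3\ge C_3(q_3)$. Lemmas 2.1 and 3.2 then give
$$\tilde R(\boldsymbol D^*)-h_1\le\Delta(1,2)+\Delta(2,3)\le\frac14\log\frac{4+\sqrt7}4+\frac1{12}\log3\approx0.3152,$$
compared with $\tilde L(3)\approx0.3821$. Two tasks remain for the general case. The levels $\alpha\ge2$ require several resampling steps, and levels whose constraints are loose must be skipped.

## 4 Main results

### 4.1 Approximating the SID-RD function

Let $\gamma_1$ be as in (9). For $\alpha\ge2$, define
$$g_\alpha=\frac{2\alpha}{\big(1+\frac1\alpha\big)^\alpha\big(1-\frac1{4\alpha^2}\big)^\alpha},\qquad
\gamma_\alpha=\begin{cases}\min\Big\{\alpha+1,\ g_\alpha\Big(1+\dfrac1{K-2\alpha}\Big)\Big\},&K>2\alpha,\\[2mm] \alpha+1,&K\le2\alpha.\end{cases}$$

**Theorem 4.1** *For the Gaussian source, every $K\ge3$ and every $\boldsymbol D$, each $\boldsymbol R\in\mathcal R(\boldsymbol D)$ satisfies*
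$$\frac1K\sum_{i=1}^KR_i\ge\tilde R(\boldsymbol D^*)-L(K),\qquad L(K)\triangleq\sum_{\alpha=1}^{K-1}w_\alpha\log\gamma_\alpha .$$
*Moreover $L(K)<\tilde L(K)$, and*
$$0\le\tilde R(\boldsymbol D^*)-R(\boldsymbol D)\le L(K)<\frac58 .$$

Table 1: The gap of [1] and the new gap, in bits.

| $K$ | 3 | 4 | 5 | 6 | 7 | 8 | $\to\infty$ |
|---|---|---|---|---|---|---|---|
| $\tilde L(K)$ | 0.3821 | 0.4654 | 0.5235 | 0.5665 | 0.6000 | 0.6268 | 0.9073 |
| $L(K)$ | 0.3152 | 0.3725 | 0.4167 | 0.4511 | 0.4658 | 0.4805 | 0.6238 |

**Corollary 4.1** *For every $K\ge3$ and every $\boldsymbol D$, $\hat R(\boldsymbol D^*)-R(\boldsymbol D)<1.20$.*

**Corollary 4.2** *Let $K\ge3$ and $D_\alpha=\eta^\alpha$. Then*
$$\lim_{\eta\to0}\big[\tilde R(\boldsymbol D^*)-\underline R(\boldsymbol D)\big]=\tilde L(K),\qquad \liminf_{\eta\to0}\big[R(\boldsymbol D)-\underline R(\boldsymbol D)\big]\ge\tilde L(K)-L(K)>0 .$$

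*Remark:* The optimized bound (3) is thus not tight for any $K\ge3$. The difference $\tilde L(K)-L(K)$ exceeds $0.28$ for large $K$.

### 4.2 Approximating the rate-distortion region of a general source

For a source of unit variance, let $J(s)$ be the mutual information between one sample $X(1)$ and $\sqrt s\,X(1)+N(1)$, where $N(1)$ is independent standard Gaussian noise. Put $s_\alpha=1/D_\alpha-1$ and $s_0=0$. Let $\hat{\mathcal R}'(\boldsymbol D)$ be the multi-level diversity coding region with $E_\alpha=J(s_\alpha)-J(s_{\alpha-1})$. The SR-MLD scheme achieves this region [1, Theorem 6.5].

**Theorem 4.2** *For every source of unit variance,*
$$\mathcal R(\boldsymbol D)+L'(K)(1,\dots,1)\ \subseteq\ \hat{\mathcal R}'(\boldsymbol D)\ \subseteq\ \mathcal R(\boldsymbol D),$$
*where*
$$L'(K)=\frac12+\sum_{\alpha=2}^K\frac1{2\alpha}\log\frac{\alpha+1}{\alpha-1}<1.48 .$$

*Remark:* The corresponding gap per description in [1, Theorems 5.5 and 6.5] is $\sum_{\alpha=1}^K1/(2\alpha)$. It is unbounded, and exceeds $L'(K)$ for $K\ge7$. The proof of Theorem 4.2 needs no resampling. It is the argument of [1] with noisier auxiliary variables in the converse than in the coding scheme.

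## 5 Sum rate bound and SID-RD function approximation

We first bound $\Delta(\alpha,\alpha+1)$ for $\alpha\ge2$. We then treat nonadjacent levels and add up the contributions.

### 5.1 A chain of resampling steps

Fix $\alpha\ge2$ with $K>2\alpha$, and put $m=\alpha+1$. Assume $\rho=1-\delta_\alpha\ge1/4$, and take the kernels of Lemma 3.1.

Let $\pi=(i_1,\dots,i_K)$ be a uniformly random ordering of the descriptions, and let $B_k=\{i_1,\dots,i_k\}$. Given $\pi$, choose $A_1,\dots,A_m$ independently, with $A_k$ uniform among the sets satisfying
$$|A_k|=\alpha,\qquad B_{k-1}\subseteq A_k,\qquad i_k\notin A_k .$$
In particular $A_m=B_\alpha$. By symmetry, each of $A_k$, $A_k\cup\{i_k\}$ and $B_k$ is uniform among the sets of its size.

Let $X_1\sim\mathcal N(0,I_n)$. For $k=2,\dots,m$, draw $X_k$ from $P_{A_k}(X_{k-1},\cdot)$. Every $X_k$ is standard Gaussian and independent of the index sets.

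**Lemma 5.1** *With $T=S_{A_1}(X_1)$,*
$$I(T;X_m)\le mH_\alpha-\alpha H_m-\frac{n\alpha}2\log(1-r^2).$$

**Proof** Fix $\pi$ and the sets $A_k$. Put $Z_k=S_{i_k}(X_k)$ and
$$\iota_k=I\big(X_{k-1};X_k\,\big|\,S_{A_k}(X_{k-1})\big).$$
Since $i_k\in A_l$ for $l>k$, we have $Z_k=S_{i_k}(X_l)$ for all $l\ge k$. Thus $Z^\alpha=(Z_1,\dots,Z_\alpha)$ is a function of $X_m$, and
$$I(T;X_m)=\sum_{k=1}^\alpha I(T;Z_k|Z^{k-1})+I(T;X_m|Z^\alpha).$$

The term $k=1$ equals $I(S_{A_1};S_{i_1})$. For $2\le k\le\alpha$, the variables $T\leftrightarrow X_{k-1}\leftrightarrow X_k$ form a Markov chain, and $Z^{k-1}$ is a part of $S_{A_k}(X_{k-1})=S_{A_k}(X_k)$. Hence
$$I(T;Z_k|Z^{k-1})\le I(X_{k-1};Z_k|Z^{k-1})\le I(S_{A_k};S_{i_k}|S_{B_{k-1}})+\iota_k .$$
Likewise $I(T;X_m|Z^\alpha)\le\iota_m$, because $Z^\alpha=S_{A_m}(X_{m-1})$.

Now average over the index sets. The quantity
$$I(S_{A_k};S_{i_k}|S_{B_{k-1}})=H(S_{i_k}|S_{B_{k-1}})-H(S_{i_k}|S_{A_k})$$
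averages to $(H_k-H_{k-1})-(H_m-H_\alpha)$, with $H_0=0$. These terms sum to $mH_\alpha-\alpha H_m$. Lemma 3.1 bounds the average of each of $\iota_2,\dots,\iota_m$. ∎

The triangle inequality would bound the squared distance between the ends of the chain only by a multiple of $\alpha^2\delta$. The independent choice of the sets $A_k$ gives a bound linear in $\alpha$. This is where the descriptions beyond the first $\alpha+1$ are used. The proof is in Section 9.

**Lemma 5.2** *We have*
$$\|X_m-V_{A_1}(X_1)\|^2\le(\delta+2\alpha\rho M)\Big(1+\frac1{K-2\alpha}\Big).$$

### 5.2 Lower bounding the sum rate

We shall use the estimate
$$g_\alpha\ge\tfrac23(\alpha+1),\qquad\text{and hence}\qquad\gamma_\alpha\ge\tfrac23(\alpha+1)\ge\tfrac12(\alpha+2),\qquad\alpha\ge2. \tag{13}$$
Indeed $g_2>2.02$, $g_3>2.75$ and $g_4>3.48$. For $\alpha\ge5$,
$$\frac{g_\alpha}{\alpha+1}\ge2\Big(1+\frac1\alpha\Big)^{-\alpha-1}\ge2\Big(\frac56\Big)^6>\frac23 .$$

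**Lemma 5.3** *For every code and all $1\le a<b\le K$,*
$$\Delta(a,b)\le\sum_{\alpha=a}^{b-1}w_\alpha\log\gamma_\alpha . \tag{14}$$

**Proof** Note that $\sum_{\alpha=a}^{b-1}w_\alpha=\frac12(\frac1a-\frac1b)$. There are four cases.

*Case 1: $(a,b)=(\alpha,\alpha+1)$.* Lemma 3.2 covers $\alpha=1$, and Lemma 2.1 always gives the bound $w_\alpha\log(\alpha+1)$. In view of (6) and (13), it remains to consider $\alpha\ge2$, $K>2\alpha$ and $\rho\ge1/4$.

Take $r=1/(2\alpha)$, so that $2\alpha M\le(2\alpha-1)\delta$. Since $V_{A_1}(X_1)$ is a function of $T$ and $A_1$, inequality (1) and Lemmas 5.1 and 5.2 give
$$\frac2n\big[mH_\alpha-\alpha H_m\big]\ge\log\frac{(1-r^2)^\alpha}{\delta\,\big(1+(2\alpha-1)\rho\big)\big(1+\frac1{K-2\alpha}\big)} .$$
Substituting in (5),
$$\frac{\Delta(\alpha,\alpha+1)}{w_\alpha}\le\log\left[\frac{1+(2\alpha-1)\rho}{(1+\rho/\alpha)^\alpha(1-r^2)^\alpha}\Big(1+\frac1{K-2\alpha}\Big)\right].$$
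The first fraction is nondecreasing for $\rho\in[0,1]$. Its derivative has the sign of $(2\alpha-1)(1+\rho/\alpha)-1-(2\alpha-1)\rho$, which is affine in $\rho$ and nonnegative at both endpoints. At $\rho=1$ the fraction equals $g_\alpha$.

*Case 2: $a\ge2$ and $b\ge a+2$.* By (13), $b/(b-a)\le(a+2)/2\le\gamma_\alpha$ for all $\alpha\ge a$. Apply Lemma 2.1.

*Case 3: $a=1$ and $b\ge4$.* The function $x\log(1/x)$ decreases on $[3/4,1]$, so Lemma 2.1 gives $\Delta(1,b)\le\frac38\log\frac43<0.16$. The right side of (14) is at least $\frac14\log1.3+\frac1{12}>0.17$.

*Case 4: $(a,b)=(1,3)$.* Write $\delta=\delta_1$ and $\rho=1-\delta$, so that $q=\rho/\delta$. If $\rho\le2/5$, Lemma 2.1 gives
$$\Delta(1,3)\le\frac13\log\frac{1+2\rho}{1+\rho}\le\frac13\log\frac97 .$$
This suffices, because $\gamma_1$ and $\gamma_2$ exceed $9/7$.

If $\rho>2/5$, use (10) with $J=\{j,l\}$, $\phi=(V_j+V_l)/2$ and $r=1/3$. Since $(j,l)$ is a uniform pair of distinct indices,
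$$\|V_j-V_l\|^2=2\kappa\big(\rho-\|\bar V\|^2\big)=2\kappa\rho\big(\delta-4\rho\|z\|^2\big).$$
By (8), (11) and Lemma 3.1,
$$\|X'-\phi\|^2=\|X'-V_j\|^2-\tfrac14\|V_j-V_l\|^2\le\delta\big(1+\tfrac56\kappa\rho\big)-\tfrac13\kappa\rho(10\rho-4)\|z\|^2 .$$
The last term can be dropped. Now
$$3n(h_1-h_3)=I(S_i;S_j)+I(S_i;S_j,S_l),\qquad C_1(q)-C_3(q)=-\tfrac16\log\big[\delta^2(1+2\rho)\big].$$
Combining these with (10) and (12),
$$\Delta(1,3)\le\frac16\log\left[\gamma_1\cdot\frac98\cdot\frac{(1+\rho)(1+\frac56\kappa\rho)}{1+2\rho}\right]\le\frac16\log\Big[\gamma_1\,\frac{6+5\kappa}8\Big].$$
The second step uses $(1+2\rho)/(1+\rho)\ge1+\rho/2$, followed by monotonicity in $\rho$.

Finally, $(6+5\kappa)/8\le\varphi$ for $1\le\kappa\le3/2$, because this holds at both endpoints and $\varphi$ is concave in $\kappa$. Since $\varphi=\sqrt{2\gamma_1}\le\sqrt{\gamma_1\gamma_2}$, we obtain $\Delta(1,3)\le\frac14\log\gamma_1+\frac1{12}\log\gamma_2$. ∎

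### 5.3 Bounding the gap between lower and upper bounds

**Proof of Theorem 4.1** Consider first a code with $\delta_\alpha\le D_\alpha$ for all $\alpha$. Let $1=a_1<\dots<a_t$ be the levels at which $q_\alpha=q_\alpha^*$. The other levels contribute nothing to $\tilde R(\boldsymbol D^*)$ in (2), so
$$\tilde R(\boldsymbol D^*)=\sum_{j=1}^{t-1}\big[C_{a_j}(q_{a_j})-C_{a_{j+1}}(q_{a_j})\big]+C_{a_t}(q_{a_t}).$$
For $a<b$, the function $C_a-C_b$ is nondecreasing. The $j$-th bracket is therefore at most $h_{a_j}-h_{a_{j+1}}+\Delta(a_j,a_{j+1})$. By (1), the last term is at most $h_{a_t}$. Summing, and using Lemma 5.3 and $\gamma_\alpha\ge1$, we get
$$\tilde R(\boldsymbol D^*)\le h_1+L(K).$$

For an admissible rate vector, apply this with $\min\{1,D_\alpha+\epsilon\}$ in place of $D_\alpha$, and let $\epsilon\to0$. The lower bound follows because $\tilde R(\boldsymbol D^*)$ is continuous in $\boldsymbol D$. Achievability is part of Theorem 2.1.

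Since $\gamma_1<2$ and $\gamma_\alpha\le\alpha+1$, we have $L(K)<\tilde L(K)$. The estimate $L(K)<5/8$ is proved in Section 10. ∎

**Proof of Corollary 4.1** From (2),
$$\hat R(\boldsymbol D^*)-\tilde R(\boldsymbol D^*)=\sum_{\alpha=2}^K\frac1{2\alpha}\log\frac{1+\alpha q^*_{\alpha-1}}{1+(\alpha-1)q^*_{\alpha-1}}\le\sum_{\alpha=2}^\infty\frac1{2\alpha}\log\frac\alpha{\alpha-1}<0.57 .$$
Add the gap of Theorem 4.1. ∎

**Proof of Corollary 4.2** Let $\ell_\alpha(t)=\alpha(D_\alpha+t)/(1-D_\alpha)$. The sum in (3) equals
$$\frac{\log e}2\sum_{\alpha=1}^K\int_{d_\alpha}^{d_{\alpha-1}}\frac{dt}{(1+t)\,\ell_\alpha(t)} .$$
For small $\eta$, the slopes of the lines $\ell_\alpha$ increase with $\alpha$. The lines $\ell_\alpha$ and $\ell_{\alpha+1}$ cross at $t_\alpha=(1+o(1))\alpha D_\alpha$, and these points decrease with $\alpha$. The choice $d_\alpha=t_\alpha$ thus selects the lowest line at every $t$, and is optimal. It gives
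$$\underline R(\boldsymbol D)=\frac12\sum_{\alpha<K}\Big[\frac1\alpha\log\frac1{(\alpha+1)D_\alpha}+\frac{\log(\alpha D_\alpha)}{\alpha+1}\Big]+\frac1{2K}\log\frac1{D_K}+o(1).$$
For small $\eta$ we also have $\boldsymbol D^*=\boldsymbol D$, and
$$\tilde R(\boldsymbol D^*)=\frac12\sum_{\alpha<K}\Big[\frac1\alpha\log\frac1{D_\alpha}+\frac1{\alpha+1}\log\frac{\alpha D_\alpha}{\alpha+1}\Big]+\frac1{2K}\log\frac1{D_K}+o(1).$$
The difference tends to $\tilde L(K)$. The second claim follows from Theorem 4.1. ∎

*Remark:* Non-Gaussian auxiliary variables (cf. [9]) do not improve Ozarow's method in this example. With auxiliary variables $Y_\alpha$ generated from a source sample, level $\alpha$ contributes
$$\frac1\alpha I(Y_\alpha;\hat X_\alpha)-\frac1{\alpha+1}I(Y_\alpha;\hat X_{\alpha+1}),$$
and the total is minimized over the test channels that produce the $\hat X_\alpha$. Take these channels to be Gaussian. By the conditional entropy power inequality, a Gaussian $Y_\alpha$ maximizes the first mutual information for a given value of the second. The best Gaussian choice has noise variance $t_\alpha$, which returns (3).

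## 6 Rate-distortion region approximation for general sources

**Proof of Theorem 4.2** Fix $\boldsymbol\lambda\ge0$, and take the weights $c_\alpha$ of Section 2.3. Consider a code that meets the distortion constraints; the slack $\epsilon$ is removed by continuity. Put
$$F_\alpha=\frac1n\sum_{|A|=\alpha}c_\alpha(A)H(S_A),\qquad F_{K+1}=f_{K+1}=0 .$$

Let $Y=\sqrt s\,X+N$. The monotonicity in Section 2.3 also holds conditionally on $Y$. Subtracting the conditional inequality and using (4), we get for $1\le\alpha\le K$
$$F_\alpha-F_{\alpha+1}\ge(f_\alpha-f_{\alpha+1})J(s)-\frac{f_\alpha}2\log(1+sD_\alpha).$$

Choose $s=s_\alpha/\alpha$, so that $sD_\alpha\le1/\alpha$. Adding independent noise does not decrease differential entropy, so $J(s)-\frac12\log s$ is nonincreasing for $s>0$. Hence $J(s_\alpha/\alpha)\ge J(s_\alpha)-\frac12\log\alpha$. Summing over $\alpha$,
$$\begin{aligned}
\boldsymbol\lambda\cdot\boldsymbol R\ \ge\ F_1&\ge\sum_{\alpha=1}^Kf_\alpha E_\alpha-\frac12\sum_{\alpha=1}^K\Big[(f_\alpha-f_{\alpha+1})\log\alpha+f_\alpha\log\frac{\alpha+1}\alpha\Big]\\
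&=\sum_{\alpha=1}^Kf_\alpha E_\alpha-\frac{f_1}2-\sum_{\alpha=2}^K\frac{f_\alpha}2\log\frac{\alpha+1}{\alpha-1}\\
&\ge\sum_{\alpha=1}^Kf_\alpha E_\alpha-L'(K)\sum_i\lambda_i .
\end{aligned}$$
This holds for every $\boldsymbol\lambda\ge0$, so $\boldsymbol R+L'(K)(1,\dots,1)\in\hat{\mathcal R}'(\boldsymbol D)$. Expanding the logarithm, with $\zeta$ the Riemann zeta function,
$$L'(K)<\frac12+(\log e)\sum_{j\ge0}\frac{\zeta(2j+2)-1}{2j+1}=1.476\ldots\qquad∎$$

## 7 Conclusion

The PPR scheme is within $5/8$ bit of the optimal symmetric rate for the Gaussian source, whatever the number of descriptions and the distortion constraints. At least 0.28 bit of the earlier worst-case gap was due to the converse. For general sources, the loss per description of the separation scheme is bounded independently of $K$.

The exact SID-RD function remains unknown, and we do not claim that $5/8$ is the best constant. The resampling argument was applied only to the sum rate. Extending it to the other bounding planes of the Gaussian rate region appears to require a weighted choice of the sets $A_k$.

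## 8 Proof of Lemma 3.1

Write $S=(A,S_A(X))$. Let $Y=\sqrt s\,W+N$, with $N$ an independent standard Gaussian vector. Draw $X'$ from the conditional law of $X$ given $(S,Y)$, independently of $X$ given $(S,Y)$. Then $(X',S,Y)$ has the same law as $(X,S,Y)$.

For fixed $A$, the resulting operator is $P_A=\Pi^*\Pi$, where $\Pi f=\mathbb E[f(X)|S_A,Y]$. This proves part 1. It also shows that
$$M=M(s)\triangleq\|W-\mathbb E[W|S,Y]\|^2 .$$

We have $M(s)\le1/s$, and $M(s)$ is continuous on $[0,\infty)$. To see the continuity, note that the law of $(X,S,Y)$ is continuous in $s$ in total variation. The minimum mean squared error of a bounded function of $X$ is therefore continuous in $s$. Approximation in $L^2$, which is uniform in $s$, extends this to $W$.

Put $M_0=M(0)\le\|W-V_A\|^2$. If $M_0=0$, take $s=0$; parts 2 and 3 are then immediate. Otherwise choose $s$ with $M=(1-r)M_0$, which gives part 2.

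For part 3, let $W'=W(X')$ and $N'=Y-\sqrt s\,W'$. Then $N'$ is standard Gaussian and independent of $(X',S)$. Since $I(X;X'|S,Y)=0$,
$$I(X;X'|S)=I(X;Y|S)-I(X;Y|X',S)=I(X;Y|S)-I(N';X,X',S). \tag{15}$$
The first term is at most $\frac n2\log(1+sM_0)$.

To bound the second term, let $W_0=\mathbb E[W|S]$ and $G=(W-W_0)-r(W'-W_0)$. Using $\langle W,W'\rangle=\|W\|^2-M$,
$$\langle N',G\rangle=\langle N',W\rangle=\sqrt s\,M,\qquad\|G\|^2=(1+r^2)M_0-2r(M_0-M)=(1-r^2)M_0 .$$
Put $x=sM_0$ and $\theta=(1-r)/(1+r)$. The best linear estimate of $N'$ from $G$ has error $1-\theta x$, so (1) gives $I(N';X,X',S)\ge-\frac n2\log(1-\theta x)$. By (15),
$$I(X;X'|S)\le\frac n2\log\big[(1+x)(1-\theta x)\big]\le\frac n2\log\frac{(1+\theta)^2}{4\theta}=-\frac n2\log(1-r^2).\qquad∎$$

## 9 Proof of Lemma 5.2

In this section, vectors are square integrable functions of the source that may also depend on $\pi$. The symbol $X$ denotes the identity function. We write $\mathbb E_k$ for the average over $\pi$ given $i_1,\dots,i_k$.

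*Step 1: averaging over the sets.* For $0\le k\le\alpha$, let $Q_k$ be the average of $P_A$ over the sets $A\supseteq B_k$ of size $\alpha$. Then $0\preceq Q_k\preceq I$ and $\mathbb E_{k-1}Q_k=Q_{k-1}$.

Let $\bar P_k$ be the average of $P_{A_k}$ given $\pi$. Then $\bar P_m=Q_\alpha$. For $k\le\alpha$, a fraction $(\alpha-k+1)/(K-k+1)$ of the sets containing $B_{k-1}$ also contain $i_k$. Therefore
$$\bar P_k=Q_{k-1}-\tau_k(Q_k-Q_{k-1}),\qquad\tau_k=\frac{\alpha-k+1}{K-\alpha}\le\tau\triangleq\frac\alpha{K-\alpha}<1. \tag{16}$$

Let $\xi_i$ be the average of $(V_A-\bar V)/\rho$ over the sets $A\ni i$, and put $\xi=\xi_{i_1}$. By the same count and (7), the average of $V_{A_1}/\rho$ given $\pi$ is $W+z-\tau\xi$.

We have $\sum_i\xi_i=0$. Thus $\mathbb E_0\xi=0$, and $\langle\xi_i,\xi_j\rangle\le0$ for a uniform pair of distinct indices. For uniform $A$, it follows that
$$\|\xi\|^2=\Big\langle\frac{V_A-\bar V}\rho,\ \frac1\alpha\sum_{i\in A}\xi_i\Big\rangle\le\Big\|\frac{V_A}\rho-X\Big\|\cdot\frac{\|\xi\|}{\sqrt\alpha}.$$
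Since $\|V_A/\rho-X\|^2=\delta/\rho$, we obtain
$$\|\xi\|^2\le\frac\delta{\alpha\rho}. \tag{17}$$

The sets $A_k$ are independent given $\pi$. Hence
$$\|X_m-V_{A_1}(X_1)\|^2=\delta+2\rho(1-\Gamma),\qquad\Gamma=\langle W+z-\tau\xi,\ \bar P_2\cdots\bar P_mX\rangle. \tag{18}$$

*Step 2: a backward recursion.* Let $e_k=(I-Q_k)W$ and $\varepsilon_k=e_k-e_{k-1}$. The sequence $e_0,\dots,e_\alpha$ is a martingale with $\langle W,e_k\rangle=M$. Since $(I-Q_\alpha)^2\preceq I-Q_\alpha$,
$$\sum_{k=1}^\alpha\|\varepsilon_k\|^2\le\|e_\alpha\|^2\le M. \tag{19}$$

For $1\le k\le\alpha$, define
$$u_k=W-\mathbb E_k[\bar P_{k+1}\cdots\bar P_mX],\qquad p_k=u_k-e_k .$$
Because $X=W-z$, we have $p_\alpha=Q_\alpha z$. For $2\le k\le\alpha$, we have $p_{k-1}=\mathbb E_{k-1}[\bar P_ku_k]$. Put $b_k=\langle(I-\bar P_k)W,u_k\rangle$. Then
$$\langle W,u_{k-1}\rangle=M+\langle W,u_k\rangle-b_k,\qquad\langle W,u_\alpha\rangle=M+\langle W-e_0,z\rangle .$$
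Consequently
$$\langle W,u_1\rangle=\alpha M+\langle W-e_0,z\rangle-\sum_{k=2}^\alpha b_k .$$
Substitute this into $\Gamma=\langle W+z-\tau\xi,\,W-u_1\rangle$. Use $u_1=e_0+\varepsilon_1+p_1$, and note that $\xi$ and $\varepsilon_1$ are orthogonal to every vector that does not depend on $\pi$. The result is
$$\Gamma=\|W\|^2-\alpha M+\sum_{k=2}^\alpha b_k+\tau\langle\xi,\varepsilon_1\rangle-\langle z-\tau\xi,p_1\rangle. \tag{20}$$

*Step 3: the cross terms telescope.* Fix $2\le k\le\alpha$, and write $\bar u=\mathbb E_{k-1}u_k$ and $u'=u_k-\bar u$. By (16), $p_{k-1}=\mathbb E_{k-1}[Q_k(\bar u-\tau_ku')]$. Since $Q_k$ is a contraction, orthogonality gives
$$\begin{aligned}
\|p_{k-1}\|^2&\le\|\bar u\|^2+\tau_k^2\|u'\|^2,\\
\|p_k\|^2&=\|\bar u-e_{k-1}\|^2+\|u'-\varepsilon_k\|^2,\\
b_k&=\langle e_{k-1},\bar u\rangle-\tau_k\langle\varepsilon_k,u'\rangle .
\end{aligned}$$
Combining the three relations and completing the square,
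$$2b_k+\|p_k\|^2-\|p_{k-1}\|^2\ge\|e_{k-1}\|^2+(1-\tau_k^2)\Big\|u'-\frac{\varepsilon_k}{1-\tau_k}\Big\|^2-\frac{2\tau_k}{1-\tau_k}\|\varepsilon_k\|^2 .$$
Drop the first two terms on the right, sum over $k$, and use $\|p_\alpha\|\le\|z\|$:
$$\sum_{k=2}^\alpha b_k\ge\frac12\|p_1\|^2-\frac12\|z\|^2-\frac\tau{1-\tau}\sum_{k=2}^\alpha\|\varepsilon_k\|^2. \tag{21}$$

*Step 4: conclusion.* Since $\langle z,\xi\rangle=0$, we have
$$\langle z-\tau\xi,p_1\rangle\le\frac12\|p_1\|^2+\frac12\|z\|^2+\frac{\tau^2}2\|\xi\|^2 .$$
Also,
$$-\tau\langle\xi,\varepsilon_1\rangle\le\frac\tau{1-\tau}\|\varepsilon_1\|^2+\frac{\tau(1-\tau)}4\|\xi\|^2 .$$
Insert these bounds and (21) into (20). Using (7), (17) and (19),
$$1-\Gamma\le\Big(\alpha+\frac\tau{1-\tau}\Big)M+\frac{\tau(1+\tau)}4\cdot\frac\delta{\alpha\rho}.$$
Finally,
$$\frac\tau{1-\tau}=\frac\alpha{K-2\alpha},\qquad\frac{\tau(1+\tau)}{2\alpha}\le\frac\tau\alpha\le\frac1{K-2\alpha}.$$
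The lemma now follows from (18). ∎

## 10 Proof that $L(K)<5/8$

For $K\le7$, we have $L(K)<\tilde L(7)<0.61$. For larger $K$, put $g_1=(3+\sqrt5)/4$, which is the value of $\gamma_1$ at $\kappa=1$. We compare $L(K)$ with
$$L_\infty=\sum_{\alpha\ge1}w_\alpha\log g_\alpha .$$

To evaluate $L_\infty$, use the identity
$$\frac{\ln\alpha}{\alpha(\alpha+1)}-\frac{\ln(1+1/\alpha)}{\alpha+1}=\frac{\ln\alpha}\alpha-\frac{\ln(\alpha+1)}{\alpha+1}.$$
It gives
$$(2\ln2)L_\infty=\frac12\ln g_1+\ln2-\sum_{\alpha\ge2}\frac{\ln(1-\frac1{4\alpha^2})}{\alpha+1}.$$
We have $\frac12\ln g_1<0.1347$, and $-\ln(1-x)\le1.033x$ for $0\le x\le1/16$. Moreover,
$$\sum_{\alpha\ge2}\frac1{\alpha^2(\alpha+1)}=\frac{\pi^2}6-\frac32<0.145 .$$
Therefore
$$L_\infty<\frac12+\frac{0.1347+0.0375}{2\ln2}<0.6243 .$$

It remains to show that $L(K)\le L_\infty$ for $K\ge8$. Let $\nu=\lfloor K/2\rfloor-1$. We use three estimates.

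- The ratio $\varphi^2/\kappa=\varphi/(\varphi-1)$ decreases in $\kappa$. Thus $\ln(\gamma_1/g_1)\le\ln\kappa\le1/(K-1)$.
- For $2\le\alpha\le\nu$, we have $\ln(\gamma_\alpha/g_\alpha)\le1/(K-2\alpha)$.
- For $\alpha>\nu$, we have $\gamma_\alpha\le\alpha+1$ and, by (13), $g_\alpha\ge\frac23(\alpha+1)$.

Together they give
$$(2\ln2)\big(L(K)-L_\infty\big)\le\frac1{2(K-1)}+\frac{\ln(3/2)}{\nu+1}+\sum_{\alpha=2}^\nu\frac1{\alpha(\alpha+1)(K-2\alpha)}-\sum_{\alpha\ge K}\frac{\ln(\alpha+1)}{\alpha(\alpha+1)} .$$

Since $\nu+1\ge(K-1)/2$, the first two terms total at most $1.311/(K-1)<3/(2K)$. For $2\le\alpha\le\nu$ we have $(\alpha+1)(K-2\alpha)\ge K$, so
$$\frac K{\alpha(\alpha+1)(K-2\alpha)}=\frac1{\alpha(\alpha+1)}+\frac2{(\alpha+1)(K-2\alpha)}\le\frac1{\alpha(\alpha+1)}+\frac2K .$$
The first sum is thus at most $3/(2K)$. The last sum is at least $\int_K^\infty x^{-2}\ln x\,dx=(1+\ln K)/K$. Hence
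$$(2\ln2)\big(L(K)-L_\infty\big)\le\frac{2-\ln K}K<0\qquad\text{for }K\ge8.\qquad∎$$
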